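\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ov}{\overline}
\newcommand{\wtil}{\widetilde}
\newcommand{\what}{\widehat}
\newcommand{\bmu}{{\bar\mu}}
\newcommand{\bnu}{{\bar\nu}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\dual}{^{\vee}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title[Reduced genus one virtual classes by excision]{Standard and reduced genus one virtual classes of complete intersections: a proof by excision}
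\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Oh proved a cycle-level form of Zinger's comparison between the standard and reduced genus one Gromov--Witten invariants of a complete intersection in a projective space. We give a short proof of their theorem, in all dimensions and with descendants. After a perturbation of the equations, the moduli space is a union of two pieces whose intersection is too small to affect the virtual class. The comparison then follows from the excess intersection formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $Q=\{f_1=\dots=f_m=0\}\subset\PP^n$ be a smooth complete intersection over $\CC$. Put $r=\dim Q=n-m$ and $a_i=\deg f_i$, and fix integers $d>0$ and $k\geq 0$. We split the virtual class of $\ov M_{1,k}(Q,d)$ into an Euler class on the main component and explicit genus zero terms.

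Chow groups have rational coefficients, $\PP(-)$ parametrizes lines, and $(-)_j$ is the part of degree $j$. We use the following notation, mostly taken from \cite{LO2}.
\begin{itemize}
\item $\ov M^{red}_{1,k}(\PP^n,d)$ is the closure of the locus of maps from smooth curves. Its intersection with $\ov M_{1,k}(Q,d)$ is $\ov M^{red}_{1,k}(Q,d)$.
\item $\fS$ is the set of tuples $\mu=((d_1,K_1),\dots,(d_\ell,K_\ell))$ with $d_i>0$, $\sum d_i=d$, and $K_i\subset[k]$ pairwise disjoint. The remaining markings form $K_0$. The class of $\mu$ up to reordering is $\bmu\in\ov\fS$, and $\Aut(\mu)$ is the group of reorderings fixing $\mu$.
\item $\ov M_{0,\mu}(Q,d)$ is the fiber product of the $\ov M_{0,\bullet\sqcup K_i}(Q,d_i)$ along the maps $ev_\bullet$. Its virtual class is the Gysin pull-back of the product class by the small diagonal of $Q$. Identifying nodes gives a finite morphism
\[
\iota_{\mu,Q}:\ov\cM_{1,K_0\sqcup[\ell]}\times\ov M_{0,\mu}(Q,d)\to\ov M_{1,k}(Q,d),
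\]
whose image is $\ov M_\bmu(Q,d)$.
\item $\EE$ is the Hodge line bundle and $\lambda=c_1(\EE)$. At the $i$-th node, $L_i$ is the tangent line on the genus one side and $L_{\bullet,i}$ is the tangent line on the genus zero side. We put $\psi_{\bullet,i}=-c_1(L_{\bullet,i})$.
\end{itemize}

One more class is needed. On $\ov\cM_{1,K_0\sqcup[\ell]}$, evaluation of differentials gives maps $\alpha_i:L_i\to\EE\dual$. They are invertible over smooth curves, so there $(\alpha_i^{-1})_i$ defines a section of $\PP(\oplus_iL_i)$. Let $p:G_\mu\to\ov\cM_{1,K_0\sqcup[\ell]}$ be the closure of this section, and set
\[
\wtil\psi=c_1(\cO(1))|_{G_\mu},\qquad \Theta_\mu=p_*\big((1+\wtil\psi)^{-1}\cap[G_\mu]\big).
\]

\begin{theo}\label{main}
In the Chow group of $\ov M_{1,k}(Q,d)$ there is a decomposition
\begin{equation}\label{decomp}
[\ov M_{1,k}(Q,d)]\virt=A^{red}_{k,d}+\sum_{\bmu\in\ov\fS}A^\bmu_{k,d}
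\end{equation}
into classes of the virtual dimension with the following properties.
\begin{enumerate}
\item $A^{red}_{k,d}$ is the push-forward of the refined Euler class of the bundle $\pi_*ev^*(\oplus_i\cO(a_i))$, with the section induced by $(f_1,\dots,f_m)$, on the Vakil--Zinger desingularization of $\ov M^{red}_{1,k}(\PP^n,d)$. In particular it is supported on $\ov M^{red}_{1,k}(Q,d)$.
\item $A^\bmu_{k,d}$ is supported on $\ov M_\bmu(Q,d)$. It is the push-forward by $\iota_{\mu,Q}$ of
\begin{equation}\label{Amu}
\frac1{|\Aut(\mu)|}\left(\frac{\Theta_\mu\cdot ev_\bullet^*c(T_Q)}{\prod_{i}(1-\psi_{\bullet,i})}\right)_{r-\ell}\cap\Big([\ov\cM_{1,K_0\sqcup[\ell]}]\times[\ov M_{0,\mu}(Q,d)]\virt\Big),
\end{equation}
and $\Theta_\mu$ is a polynomial in $\lambda$ and boundary divisors. The descendant integrals over the $A^\bmu_{k,d}$ are the genus zero terms of \cite[Theorem 1A]{Z1}.
\end{enumerate}
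\end{theo}

Maps in a fixed class in $H_2(Q;\mathbb Z)$ form an open and closed substack. The theorem therefore holds for each class of degree $d$ separately.

The numerical comparison is due to Zinger \cite{Z1}, and the Euler class description of reduced invariants to Li--Zinger \cite{LZ} and Vakil--Zinger \cite{VZ}. Algebraic proofs were given by Chang--Li \cite{CL2} for the quintic and by Lee--Oh \cite{LO1} for $r=2,3$. Coates--Manolache \cite{CM} split the virtual class for any smooth projective target and evaluated the terms for Calabi--Yau threefolds. Theorem \ref{main} is the main theorem of Lee--Oh \cite{LO2}, with the boundary terms written in closed form. Theirs is the only algebraic proof in all dimensions known to us.

The proof in \cite{LO2} passes to maps with fields and decomposes their intrinsic normal cone. It evaluates a cosection-localized Gysin map on each component, using \cite{LO1}, and then follows normal bundles through the blow-ups of \cite{VZ}. It ends at formula (3-29) of \cite{Z1}, from which Theorem 1A is deduced in \cite[Section 3.4]{Z1}.

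We need no fields, no cosections and no decomposition of cones. The virtual class is computed by deleting a substack whose dimension is less than the virtual dimension (Proposition \ref{key}). The boundary is handled by comparing monomials in a chart. Theorem 1A comes from a telescoping sum, and omitting that step gives the form (3-29) (Remark \ref{other}). Besides the general tools listed in Section \ref{setup}, we quote \cite{VZ} only to recognize two objects named in the statement: the bundle in (1) and the coefficients of Theorem 1A.

Several ingredients are borrowed. The charts of Section \ref{charts} come from the advancing operation of Hu--Li \cite{HL}; compare the alignments of \cite{RSW}. The monomials of Lemma \ref{hodge} are the ones in the local equations of \cite{HL}. Blow-ups of the Picard stack are used to define reduced invariants in \cite{CMMP}. Perturbing the equations is the usual device of the symplectic theory \cite{LZ}. Proposition \ref{key} is modeled on the residual intersection formula \cite[Section 9.2]{Ful}, and Proposition \ref{boundary} is a birational form of the product description of the boundary in \cite{VZ}. All these statements are proved below.

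\subsection{Weighted curves and local charts}\label{charts}

Let $\fM$ be the stack of $k$-marked nodal genus one curves with nonnegative weights of sum $d$ on their components. We require every smooth rational component of weight zero to have at least three special points. Then $\fM$ is smooth and irreducible of dimension $k$. With the same convention in genus zero, put
\[
\fM_{0,\mu}=\prod_i\fM_{0,\bullet\sqcup K_i,d_i},\qquad \fM_\mu=\ov\cM_{1,K_0\sqcup[\ell]}\times\fM_{0,\mu}.
\]
The node-identifying morphism $\fM_\mu\to\fM$ is finite and unramified, with normal bundle $\oplus_iL_i\otimes L_{\bullet,i}$. Let $\fM^\bmu$ be its image.

Call $\ell+|K_0|$ the \emph{size} of $\bmu$, and fix a total order on $\ov\fS$ in which size does not decrease. As in \cite{HL,LO2}, blow up the proper transforms of the $\fM^\bmu$ in this order to obtain $\wtil\fM$. Let $\Delta_\bmu\subset\wtil\fM$ be the exceptional divisors and let $\Delta=\sum\Delta_\bmu$. Partial sums are written $\Delta_{<\bmu}$, $\Delta_{\leq\bmu}$ and $\Delta_{>\bmu}$.

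Fix a point of $\fM$ with curve $C$. The \emph{core} $C_0$ is the smallest subcurve of genus one. Collapsing the core in the dual graph gives a rooted tree whose edges are the separating nodes. An edge $q$ has an inner end $q^-$ and an outer end $q^+$. On a smooth chart at our point, let $x_q$ be the smoothing parameter of $q$. For a vertex $v$, put
\[
\zeta_v=\prod_{q\text{ between the root and }v}x_q .
\]
An edge is \emph{essential} if there is positive weight beyond it. A \emph{cut} is a set $S$ of essential edges such that every vertex of positive weight lies beyond exactly one edge of $S$. The branches of the substacks $\fM^\bmu$ at our point are the loci $\{x_q=0,\ q\in S\}$ for the cuts $S$. Thus each cut has a type $\bmu$ and a size.

\begin{lemm}\label{chart}
Over the chosen chart, $\wtil\fM$ is covered by charts with cuts $S_1,\dots,S_s$ of strictly increasing sizes such that
\[
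x_q=y_q\prod_{j:\,q\in S_j}t_j .
\]
Here the $t_j$, together with those $y_q$ which are not equal to $1$, are part of a coordinate system. The exceptional divisors in the chart are the $\{t_j=0\}$, and $\{t_j=0\}$ has the type of $S_j$. Moreover:
\begin{enumerate}
\item For $q\in S_j$ we have $\zeta_{q^-}\mid t_1\cdots t_{j-1}$ and $t_1\cdots t_j\mid\zeta_{q^+}$. Each of these is an equality for some $q\in S_j$.
\item The $\zeta_v$ with $v$ of positive weight generate the ideal $(t_1\cdots t_s)$ of $\Delta$.
\end{enumerate}
In particular $\wtil\fM$ is smooth and $\Delta$ has simple normal crossings.
\end{lemm}

\begin{proof}
If the core has positive weight, there is no cut and $s=0$. Otherwise the essential edges at the root form a cut $S_1$. If $q$ belongs to a cut and $q^+$ has weight zero, we may \emph{advance} the cut, replacing $q$ by the essential edges leaving $q^+$. Suppose there are $a\geq1$ such edges, and $b$ markings on $q^+$ and on the weight zero branches leaving it. The size grows by $a+b-1$, which is positive by stability. Every cut is reached from $S_1$ by advancing. So $S_1$ is the unique smallest cut, and it is the first center.

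Take the chart of this blow-up on which $t_1=x_{q_1}$ generates the ideal of the center, for some $q_1\in S_1$. Put $y_q=x_q/t_1$ for $q\in S_1$ and $y_q=x_q$ otherwise. The proper transform of the branch of another cut $S$ is empty if $q_1\in S$, and is $\{y_q=0,\ q\in S\}$ if not. The remaining centers are therefore the cuts of the tree with $q_1$ contracted, and we repeat the argument on that tree. This gives edges $q_j\in S_j$, with $S_{j+1}$ obtained by advancing $q_j$. The process stops when $q_s^+$ has positive weight.

By induction, just after the $j$-th blow-up we have $\zeta_{q^+}=t_1\cdots t_j\,y_q$ for $q\in S_j$, and $y_{q_j}=1$. The inner end of an edge of $S_j$ is the root or some $q_i^+$ with $i<j$, and $q_{j-1}^+$ occurs if $j>1$. This proves (1). Part (2) holds because every vertex of positive weight lies beyond $S_s$, and $q_s^+$ is such a vertex.
\end{proof}

\begin{lemm}\label{hodge}
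Let $\eta$ be a local generator of $\EE$ on $\fM$ or on $\ov\cM_{1,K_0\sqcup[\ell]}$, viewed as a section of $\omega_\pi$ on the universal curve. Near a smooth point of $C$ on the vertex $v$, it equals $\zeta_v$ times a generator of $\omega_\pi$.
\end{lemm}

\begin{proof}
On each fiber, $\eta$ vanishes exactly on the rational trees attached to the core. Its divisor is thus $\sum n_qH_q$, where $H_q$ is the rational side of $q$ over $\{x_q=0\}$. A general fiber of $H_q$ is a $\PP^1$ on which $\omega_\pi$ and $\cO(H_q)$ both have degree $-1$. Hence $n_q=1$. Near our point, $H_q$ is $\{x_q=0\}$ if $q$ lies between the root and $v$, and is empty otherwise.
\end{proof}

\subsection{Stable maps over the Picard stack}\label{setup}

Let $\fB\to\fM$ be the stack of line bundles whose multidegree is the weight. It is smooth and irreducible of dimension $k$. Let $\cL$ be the universal line bundle and put $N=\oplus_i\cL^{a_i}$. Every universal curve has projection $\pi$.

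Let $U\supset Q$ be the open subset of $\PP^n$ where the Jacobian of $f=(f_1,\dots,f_m)$ has rank $m$. On $U$ we have the bundle
\[
\what T=\ker\big(df:\cO(1)^{n+1}\to\oplus_i\cO(a_i)\big)
\]
of rank $r+1$. On $Q$ it is an extension of $T_Q$ by $\cO$. Put
\[
M=\ov M_{1,k}(Q,d),\qquad P=\ov M_{1,k}(U,d)\subset\ov M_{1,k}(\PP^n,d).
\]
Then $P$ is open in the stack of sections $u=(u_0,\dots,u_n)$ of $\cL^{n+1}$ over $\fB$, and $M=\{f(u)=0\}$. A subscript denotes base change over $\fB$ or $\fM$, as in $P_\Delta$ and $M_\Delta$. The projection from any base change of $M$ to $M$ is called $b$.

Sections of a smooth family over the universal curve have a relative perfect obstruction theory. Its virtual tangent complex is $R\pi_*$ of the vertical tangent bundle; see \cite[Section 6]{BF} and \cite[Proposition 2.5]{CL1}. For $M\to\fB$ this complex is $R\pi_*u^*\what T$, and it gives the usual virtual class. Indeed $T_{\fB/\fM}=R\pi_*\cO[1]$, so the absolute virtual tangent complex has the usual $K$-class, and this $K$-class determines the virtual class \cite[Theorem 4.6]{Sie}.

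We write $\eu(E,\sigma)$ for the refined Euler class of a bundle $E$ with a section $\sigma$. Let $Y\to S$ be a morphism from a Deligne--Mumford stack to an integral Artin stack, with a relative perfect obstruction theory and virtual tangent complex $T\virt$. We use four standard facts.
\begin{itemize}
\item[(V1)] If $S$ is a vector bundle over $S_0$, the Gysin map of the zero section sends $[Y]\virt$ to $[Y\times_SS_0]\virt$ \cite[Theorem 4.3]{Man}.
\item[(V2)] If $S'\to S$ is projective and birational with $S'$ integral, then $[Y\times_SS']\virt$ pushes forward to $[Y]\virt$; see \cite[Proposition 5.29]{Man} and \cite{HW}.
\item[(V3)] If $Y\to S$ is a local complete intersection morphism, then
\[
[Y]\virt=c_h(T_{Y/S}-T\virt)\cap[Y],\qquad h=\operatorname{rank}(T_{Y/S}-T\virt).
\]
This is the excess formula. The intrinsic normal cone is the bundle stack $h^1/h^0(T_{Y/S})$, and the quotient of $h^1/h^0(T\virt)$ by it is a vector bundle of class $T_{Y/S}-T\virt$.
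\item[(V4)] In genus zero, the virtual class of maps to $Q$ is $\eu(\pi_*N,f)$ applied to the fundamental class of maps to $\PP^n$ \cite{KKP}.
\end{itemize}

\subsection{Plan of the paper}

In Section \ref{S:class} we replace $f(u)=0$ by $f(u)=w$, where $w$ varies in a vector bundle over a blow-up of $\fB$. We compute the virtual class of the resulting space by excision and then set $w=0$. In Section \ref{S:boundary} we identify two line bundles on each divisor $\Delta_\bmu$ and study $\Theta_\mu$. Section \ref{S:proof} distributes the boundary contribution among the $\Delta_\bmu$ and proves Theorem \ref{main}.

\section{Computation of the virtual class}\label{S:class}

\subsection{The locus where cohomology jumps}

Put $\wtil\fB=\fB\times_\fM\wtil\fM$. For a point $(C,L)$ and $a\geq1$ we have $H^1(C,L^a)=H^1(C_0,L^a)$, because $L$ has nonnegative degrees on the rational trees. By duality on $C_0$, this space has dimension one if $L^a|_{C_0}$ is trivial, and is zero otherwise. So near a point where $L|_{C_0}$ is trivial,
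\begin{equation}\label{complex}
R\pi_*\cL^a\cong[\,\cO^{ad+1}\xrightarrow{\ \partial_a\ }\cO\,].
\end{equation}
At such a point $L$ is globally generated. Let $\fZ\subset\wtil\fB$ be defined by the zeroth Fitting ideal of $R^1\pi_*\cL$. Locally this ideal is the image of $\partial_1$.

\begin{lemm}\label{jump}
\begin{enumerate}
\item $\fZ$ lies over $\Delta$ and is smooth over it. It is a Cartier divisor in $\wtil\fB|_\Delta$ with normal bundle $\EE\dual$.
\item Every $\partial_a$ vanishes on $\fZ$. So over $\fZ$ the sheaves $\pi_*\cL^a$ and $R^1\pi_*\cL^a$ are bundles of ranks $ad+1$ and $1$, compatible with base change.
\item $P_\fZ=P_\Delta$, and this stack is smooth over $\Delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Call a family in $\wtil\fB$ \emph{split} if $\cL\cong\cO(D)$, where $D=p_1+\dots+p_d$ is a sum of disjoint sections in the smooth locus. For a split family we have the exact sequence
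\[
\pi_*\big(\cO(aD)|_{aD}\big)\to\EE\dual\to R^1\pi_*\cL^a\to0,
\]
whose first map is dual to the restriction of $\eta$ to $aD$. The $p_i$ meet exactly the components of positive weight. By Lemmas \ref{hodge} and \ref{chart}(2), the image of the first map for $a=1$ is $\EE\dual$ times the ideal of $\Delta$. Hence $\fZ$ and $\Delta$ have the same scheme-theoretic preimage in the base of a split family. Over this preimage $\eta$ vanishes near $D$, so $R^1\pi_*\cL^a\cong\EE\dual$ there for all $a$.

The families over $P\times_\fM\wtil\fM$ and over $\fZ$ are locally split. In the first case take a general combination of the $u_j$. In the second take a general section of $L$ on one fiber, which extends because $\partial_1=0$. This shows that $\fZ$ lies over $\Delta$, that (2) holds, and that $P_\fZ=P_\Delta$.

The sections $p_i$ extend over any infinitesimal thickening of an Artinian base. If the thickening maps to $\Delta$, the extended split family lies in $\fZ$ by the first paragraph. Thus $\fZ\to\Delta$ is smooth. Each fiber is a single point of the one-dimensional Picard scheme, namely the bundle which is trivial on the core. So $\fZ$ is a divisor in $\wtil\fB|_\Delta$ with normal bundle $R^1\pi_*\cO=\EE\dual$. Finally, $P_\fZ$ is open in a vector bundle over $\fZ$ by (2), so it is smooth over $\Delta$.
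\end{proof}

It follows that $\fZ\subset\wtil\fB$ is a regular embedding of codimension two, with
\begin{equation}\label{normal}
c(N_{\fZ/\wtil\fB})=c(\EE\dual)\,c(\cO(\Delta)).
\end{equation}
Let $\what\fB$ be the blow-up of $\wtil\fB$ along $\fZ$. It is integral, and its exceptional divisor $\cE$ is a $\PP^1$-bundle over $\fZ$. We write $\what P$ and $\what M$ for the base changes to $\what\fB$.

Let $F$ be the vector bundle $\pi_*(N|_\fZ)$ on $\fZ$. On $P_\Delta$ define
\[
\what V=\ker\big(df(u):R^1\pi_*\cL^{n+1}\to R^1\pi_*N\big).
\]
The map is surjective, so $\what V$ is a bundle of rank $r+1$. On $M_\Delta$, multiplication by $u$ embeds $\EE\dual=R^1\pi_*\cO$ as a subbundle of $\what V$. Let $V=\what V/\EE\dual$, a bundle of rank $r$.

\subsection{A Leibniz rule}

Let $\varepsilon$ be a local equation of $\cE$. By Lemma \ref{jump}(2), on $\what\fB$ we can write $\partial_a=\varepsilon\beta_a$. The map $\beta_1$ is surjective by the definition of the blow-up. The restriction of $\beta_a$ to $\cE$ is the connecting map
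\[
\beta:\pi_*(\cL^a|_\cE)\to R^1\pi_*(\cL^a|_\cE)
\]
of the sequence $0\to\cL^a|_\cE\xrightarrow{\varepsilon}\cL^a|_{2\cE}\to\cL^a|_\cE\to0$. In \v Cech terms, one lifts a section locally and divides the differences of the lifts by $\varepsilon$. Therefore
\[
\beta(ss')=s\,\beta(s')+s'\beta(s).
\]

Take a point $(C,L)$ of $\cE$, and trivialize $L|_{C_0}$ and $H^1(C_0,\cO)$. Then each $H^1(C,L^a)$ is $\CC$, and a section $s$ acts on these spaces by its constant value $s(\bullet)$ on the core. So for a homogeneous polynomial $g$ and any $u\in H^0(C,L)^{n+1}$,
\begin{equation}\label{leibniz}
\beta(g(u))=\sum_{j=0}^n\frac{\partial g}{\partial u_j}(u(\bullet))\,\beta(u_j).
\end{equation}

\begin{lemm}\label{transverse}
At every point $(C,L)$ of $\cE$ the following hold.
\begin{enumerate}
\item $\beta_a$ is surjective for all $a\geq1$.
\item The map $H^0(C,L)^{n+1}\to\CC^m$, $u\mapsto\beta(f(u))$, is a submersion at every $u$ for which $u(\bullet)$ represents a point of $U$.
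\end{enumerate}
\end{lemm}

\begin{proof}
The functionals $s\mapsto s(\bullet)$ and $\beta$ on $H^0(C,L)$ are both nonzero. For general $s$ we get $\beta(s^a)=a\,s(\bullet)^{a-1}\beta(s)\neq0$, which is (1).

If the two functionals are independent, then $u\mapsto(x,y)=(u(\bullet),\beta(u))$ is a linear surjection. By \eqref{leibniz}, our map is its composition with $(x,y)\mapsto df_x(y)$. Otherwise $\beta(s)=c\,s(\bullet)$ for a constant $c\neq0$. By Euler's identity, our map is then $u\mapsto(c\,a_if_i(u(\bullet)))_i$. In both cases (2) follows from the surjectivity of $df_x$.
\end{proof}

\subsection{The perturbed moduli space}

Near $\cE$, the stack of sections of $\cL^a$ over $\what\fB$ is $\{\varepsilon\beta_a=0\}$ inside the trivial bundle of rank $ad+1$. By Lemma \ref{transverse}(1), it contains the vector bundle $\{\beta_a=0\}$ as a closed substack. The sheaf of sections of this bundle is $\pi_*\cL^a$, since $\varepsilon$ is not a zero divisor.

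The points of $\cE$ and the points with $H^1(C,N)=0$ therefore form an open substack of $\what\fB$. It contains the image of $\what P$, because a globally generated bundle of degree zero on the core is trivial there. We work over this open substack. Put
\[
W=\pi_*N .
\]
This is a vector bundle of rank $d\sum a_i$, closed in the stack of sections of $N$. Its restriction to $\cE$ is the subbundle $\ker\beta\subset F$, of corank $m$.

Define closed substacks of $\what P$ by
\[
X=\{u:\ f(u)\in W\},\qquad R=\{u:\ u\in(\pi_*\cL)^{n+1}\}.
\]
Over $W$, the stack $X$ parametrizes the solutions $u$ of $f(u)=w$ with image in $U$. These are sections of a smooth family over the universal curve. So $X\to W$ has a perfect obstruction theory with virtual tangent complex $R\pi_*u^*\what T$. Over the zero section of $W$ we recover $\what M$ with its obstruction theory. The virtual dimension of $X$ is
\[
\dim W+(n+1)d-d\textstyle\sum a_i=k+(n+1)d .
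\]

The stack $R$ is open in a vector bundle over $\what\fB$. Unless it is empty, it is integral of the same dimension $k+(n+1)d$, and its general curve is smooth. Away from $\cE$ we have $R=X=\what P$. Taking closures gives $R\subset X$.

The stack $X_\cE$ is the zero locus of the section $\beta(f(u))$ of $F/W$ on $P_\cE$. By Lemma \ref{transverse}(2), this section is regular and $X_\cE$ is smooth over $\cE$.

\begin{prop}\label{key}
In $A_*(X)$ we have
\[
[X]\virt=[R]+c_r\big(\what V-\cO(\cE)\big)\cap[X_\cE].
\]
\end{prop}

\begin{proof}
The intersection $R\cap X_\cE=R_\cE$ is a Cartier divisor in $R$, so its dimension is less than the virtual dimension. By excision, it is enough to prove the formula on $X\setminus R_\cE$. This is the disjoint union of the open substacks $X\setminus X_\cE$ and $X\setminus R$.

The first of these equals $R\setminus R_\cE$. It is smooth over $\what\fB$ and has the virtual dimension. So its virtual class is its fundamental class.

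Let $Y=X\setminus R$. Locally $\what P$ is cut out by the functions $\varepsilon\beta_1(u_j)$, and $R$ is cut out by the $\beta_1(u_j)$. Hence $\varepsilon=0$ on $Y$, and $Y$ is an open substack of $X_\cE$. It is thus smooth over a Cartier divisor in $\what\fB$. Since $W$ is smooth over $\what\fB$, the morphism $Y\to W$ is a local complete intersection. In the $K$-group of $Y$,
\begin{align*}
T_{Y/W}&=\pi_*(\cL|_\cE)^{n+1}-F/W-\cO(\cE)-W,\\
R\pi_*u^*\what T&=R\pi_*\cL^{n+1}-R\pi_*N=\pi_*(\cL|_\cE)^{n+1}-F-\what V .
\end{align*}
The difference is $\what V-\cO(\cE)$, which has rank $r$. Now apply (V3).
\end{proof}

\subsection{Removing the perturbation}

The expression $f(u)$ is a section of $W$ on $R$ and a section of $F$ on $P_\Delta$. Define
\begin{equation}\label{defs}
A^{red}_{k,d}=b_*\big(\eu(W,f)\cap[R]\big),\qquad z=\eu(F,f)\cap[P_\Delta]\in A_*(M_\Delta).
\end{equation}

\begin{prop}\label{total}
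We have $[M]\virt=A^{red}_{k,d}+b_*\big(c_{r-1}(V-\cO(\Delta))\cap z\big)$.
\end{prop}

\begin{proof}
Apply the Gysin map $0^!$ of the zero section of $W$ to Proposition \ref{key}, and push forward to $M$. By (V1) and (V2), the left side becomes $[M]\virt$. The class $[R]$ becomes $A^{red}_{k,d}$.

Let $\varpi:M_\cE\to M_\Delta$ be the $\PP^1$-bundle. We have $[X_\cE]=\eu(F/W,f)\cap[P_\cE]$. Functoriality of Gysin maps for $0\subset W|_\cE\subset F$ \cite[Theorem 6.5]{Ful} then gives
\[
0^![X_\cE]=\eu(F,f)\cap[P_\cE]=\varpi^*z .
\]
The bundle $\cO(\cE)|_\cE$ is the tautological line on $\PP(N_{\fZ/\wtil\fB})$. By the definition of Segre classes and \eqref{normal},
\[
\varpi_*\big(c_r(\what V-\cO(\cE))\cap\varpi^*z\big)=c_{r-1}\big(\what V-\EE\dual-\cO(\Delta)\big)\cap z .
\]
Since $V=\what V/\EE\dual$, this is the stated term.
\end{proof}

\section{Line bundles on the exceptional divisors}\label{S:boundary}

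\subsection{A birational model of an exceptional divisor}

Fix $\mu\in\fS$. The general curve over $\Delta_\bmu$ has exactly $\ell$ nodes. They persist over all of $\Delta_\bmu$: in a chart where $\Delta_\bmu=\{t_j=0\}$, they are the nodes in $S_j$. Numbering them according to $\mu$ gives a finite \'etale cover $\Delta_\mu\to\Delta_\bmu$ of degree $|\Aut(\mu)|$. Cutting the curve at these nodes gives a morphism $\Delta_\mu\to\fM_\mu$.

Let $\PP_\mu=\PP(\oplus_iL_{\bullet,i})$ over $\fM_{0,\mu}$, and let $\gamma$ be its tautological line.

\begin{prop}\label{boundary}
There is a proper birational morphism $g:\Delta_\mu\to G_\mu\times\PP_\mu$ over $\fM_\mu$ such that
\[
g^*\cO_{G_\mu}(1)\cong\EE(\Delta_{<\bmu}),\qquad g^*\gamma\cong\EE(\Delta_{\leq\bmu}).
\]
\end{prop}

\begin{proof}
The normal derivative of $\wtil\fM\to\fM$ gives maps $\kappa_i:\cO(\Delta_\bmu)\to L_i\otimes L_{\bullet,i}$ on $\Delta_\mu$. Using the canonical section of $\cO(\Delta_{<\bmu})$, we obtain rational maps
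\[
(\alpha_i^{-1})_i:\EE\dual(-\Delta_{<\bmu})\dashrightarrow\oplus_iL_i,\qquad
(\alpha_i\kappa_i)_i:\EE(\Delta_{\leq\bmu})\dashrightarrow\oplus_iL_{\bullet,i}.
\]
Work in a chart where $\Delta_\bmu=\{t_j=0\}$, and let $q\in S_j$ be the $i$-th node. Up to units, $\kappa_i$ is $x_q/t_j$, and $\alpha_i$ is $\zeta_{q^-}$ by Lemma \ref{hodge}. So the $i$-th components of the two maps are the restrictions of
\[
\frac{t_1\cdots t_{j-1}}{\zeta_{q^-}}\qquad\text{and}\qquad\frac{\zeta_{q^+}}{t_1\cdots t_j}.
\]
By Lemma \ref{chart}(1), both maps are regular and nowhere zero. They define a morphism to $\PP(\oplus_iL_i)\times\PP_\mu$ with the required pull-backs. It lands in $G_\mu\times\PP_\mu$ generically, hence everywhere. It is proper because both sides are proper over $\fM$.

A curve of type $\bmu$ with exactly $\ell$ nodes has only one cut. Over this open part of $\fM_\mu$, the stack $\Delta_\mu$ is therefore $\PP(\oplus_iL_i\otimes L_{\bullet,i})$, and $g$ is the isomorphism induced by the $\alpha_i$. Thus $g$ is birational.
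\end{proof}

\subsection{Connection to the class of Vakil and Zinger}

The coefficients of \cite[Theorem 1A]{Z1} are integrals on a blow-up $\wtil\cM_{1,([\ell],K_0)}$ of $\ov\cM_{1,K_0\sqcup[\ell]}$. We recall its construction from \cite[Section 2.3]{VZ}; see also \cite[Section 2.1]{Z2}.

The centers are the proper transforms of the strata $\rho$ whose general curve is a genus one curve with rational bubbles attached directly to it, each bubble carrying a point of $[\ell]$. Let $D_\rho$ be the pulled-back exceptional divisors, and put
\[
\wtil\EE=\EE\Big(\sum_\rho D_\rho\Big),\qquad \wtil L_i=L_i\Big(-\sum_{\rho:\ i\text{ is on no bubble of }\rho}D_\rho\Big).
\]
The construction has two properties. First, $\alpha_i$ induces an isomorphism $\wtil L_i\cong\wtil\EE\dual$. Second, $D_\rho$ and $D_{\rho'}$ meet only if $\rho$ and $\rho'$ are comparable. Here $\rho'\prec\rho$ means that the markings of each bubble of $\rho$ lie on one bubble of $\rho'$. Zinger's universal $\psi$-class is $c_1(\wtil\EE)$.

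\begin{lemm}\label{theta}
\begin{enumerate}
\item There is a proper birational morphism $\wtil\cM_{1,([\ell],K_0)}\to G_\mu$ over $\ov\cM_{1,K_0\sqcup[\ell]}$ which pulls $\wtil\psi$ back to $c_1(\wtil\EE)$.
\item $\Theta_\mu$ is a polynomial in $\lambda$ and boundary divisors.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The $D_\rho$ through a given point form a chain. If the chain is empty, take any $i\in[\ell]$. Otherwise take $i\in[\ell]$ on a bubble of its largest member. Then $i$ is on a bubble of every member, so $\wtil L_i=L_i$ near the point. Hence $(\alpha_i^{-1})_i:\wtil\EE\dual\to\oplus_iL_i$ is nowhere zero, and it defines the morphism.

(2) Let $B_1,\dots,B_h$ be the divisors of curves with a separating node. They have simple normal crossings, so they define a smooth morphism from $\ov\cM_{1,K_0\sqcup[\ell]}$ to $[\mathbb A^h/\mathbb G_m^h]$. By Lemma \ref{hodge}, the divisor of $\alpha_i$ is a sum of some of the $B_j$. So the maps $L_i\otimes\EE\to\cO$ are pulled back from $[\mathbb A^h/\mathbb G_m^h]$. Closures commute with smooth base change, so $G_\mu$ and the class $\wtil\psi-\lambda$ are also obtained by pull-back. The equivariant Chow ring of $\mathbb A^h$ is generated by the coordinate hyperplanes. Therefore each $p_*((\wtil\psi-\lambda)^j\cap[G_\mu])$ is a polynomial in $B_1,\dots,B_h$.
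\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

\subsection{Chern class expression of the boundary terms}

Let $\delta_\bmu=c_1(\cO(\Delta_\bmu))$, with sums $\delta$, $\delta_{<\bmu}$ and $\delta_{\leq\bmu}$. Put $z_\bmu=\eu(F,f)\cap[P_{\Delta_\bmu}]$. The stack $P_\Delta$ is smooth over the simple normal crossing divisor $\Delta$. So in $A_*(M_\Delta)$ we have
\begin{equation}\label{koszul}
z=\sum_\bmu z_\bmu,\qquad \delta_\bnu\cap z_\bmu=\delta_\bmu\cap z_\bnu .
\end{equation}
For $\bmu\neq\bnu$, both sides of the second equation are $\eu(F,f)\cap[P_{\Delta_\bmu\cap\Delta_\bnu}]$.

Let $T=V\otimes\EE$ and $\tau(x)=\sum_{i=0}^rc_{r-i}(T)(-x)^i$. Regard $\lambda$, the $c_i(T)$ and the $\delta_\bmu$ as independent variables. We have the polynomial identities
\begin{align*}
\tau(\lambda)-\tau(\lambda+\delta)&=c_r(V)-c_r(V(-\Delta))=\delta\,c_{r-1}(V-\cO(\Delta)),\\
\tau(x)-\tau(y)&=(y-x)\left(\frac{c(T)}{(1+x)(1+y)}\right)_{r-1}.
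\end{align*}
Pass from $\lambda$ to $\lambda+\delta$ by adding one $\delta_\bmu$ at a time. This gives
\[
\sum_\bmu\delta_\bmu\,c_{r-1}(V-\cO(\Delta))=\sum_\bmu\delta_\bmu\,\Phi_\bmu,
\]
where
\[
\Phi_\bmu=\left(\frac{c(T)}{(1+\lambda+\delta_{<\bmu})(1+\lambda+\delta_{\leq\bmu})}\right)_{r-1}.
\]
The syzygies among the variables $\delta_\bmu$ are generated by the Koszul syzygies, and the $z_\bmu$ satisfy these by \eqref{koszul}. We may therefore replace the leading factors $\delta_\bmu$ by $z_\bmu$:
\[
c_{r-1}(V-\cO(\Delta))\cap z=\sum_\bmu\Phi_\bmu\cap z_\bmu .
\]
Define
\[
A^\bmu_{k,d}=b_*(\Phi_\bmu\cap z_\bmu).
\]
The decomposition \eqref{decomp} now follows from Proposition \ref{total}.

\subsection{Condition (2): the genus zero terms and Zinger's formula}

A family of degree zero maps from connected curves factors through its base. Hence
\[
P\times_\fM\fM_\mu=\ov\cM_{1,K_0\sqcup[\ell]}\times\ov M_{0,\mu}(U,d),
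\]
and this stack is smooth over $\fM_\mu$ by convexity of $\PP^n$. On it, restriction to the genus one piece gives $R^1\pi_*\cL^a=\EE\dual\otimes ev_\bullet^*\cO(a)$. So $\what V$ pulls back to $\EE\dual\otimes ev_\bullet^*\what T$, and $T$ pulls back to $ev_\bullet^*T_Q$ over $Q$.

The bundle $F$ and its section come from the second factor. There $F$ consists of the sections of $N$ on the $\ell$ genus zero curves which agree at $\bullet$. We claim that
\begin{equation}\label{genus0}
\eu(F,f)\cap[\ov M_{0,\mu}(U,d)]=[\ov M_{0,\mu}(Q,d)]\virt .
\end{equation}
The bundle $F$ is an extension of $ev_\bullet^*(\oplus_j\cO(a_j))$ by $\oplus_iF_i$, where $F_i$ consists of the sections on the $i$-th curve vanishing at $\bullet$. The stacks $Y_i=ev_\bullet^{-1}(Q)\subset\ov M_{0,\bullet\sqcup K_i}(U,d_i)$ are smooth over $Q$. Cutting first by the quotient bundle, the left side of \eqref{genus0} becomes
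\[
\prod_i\eu(F_i,f)\cap[Y_1\times_Q\dots\times_QY_\ell].
\]
By (V4) and the same argument, $\eu(F_i,f)\cap[Y_i]$ is the virtual class of the $i$-th factor. The Gysin map of the diagonal of $Q$ commutes with refined Euler classes, so \eqref{genus0} follows.

Now pull $\Phi_\bmu\cap z_\bmu$ back to the cover $M_{\Delta_\mu}$. This multiplies its push-forward to $M$ by $|\Aut(\mu)|$. Smooth base change of Proposition \ref{boundary} gives a proper birational morphism
\[
P_{\Delta_\mu}\to G_\mu\times\big(\PP_\mu\times_{\fM_{0,\mu}}\ov M_{0,\mu}(U,d)\big).
\]
Along it, $(F,f)$ is a pull-back, and $\Phi_\bmu$ is the pull-back of
\[
\left(\frac{ev_\bullet^*c(T_Q)}{(1+\wtil\psi)(1+c_1(\gamma))}\right)_{r-1}.
\]
By the projection formula we may compute on the target. Pushing forward from $G_\mu$ replaces $(1+\wtil\psi)^{-1}$ by $\Theta_\mu$. Pushing forward from $\PP_\mu$ replaces $(1+c_1(\gamma))^{-1}$ by the Segre class $\prod_i(1-\psi_{\bullet,i})^{-1}$, and lowers the degree by $\ell-1$. Together with \eqref{genus0}, this proves \eqref{Amu}. The claim on $\Theta_\mu$ is Lemma \ref{theta}(2).

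It remains to integrate $\prod_{j=1}^k\psi_j^{n_j}ev_j^*\sigma_j$, with $\sigma_j\in H^*(Q)$, over \eqref{Amu}. For $j\in K_0$, the class $\psi_j$ comes from the genus one factor and $ev_j=ev_\bullet$. So only the part of $\Theta_\mu$ of degree
\[
h=\ell+|K_0|-\sum_{j\in K_0}n_j
\]
contributes. Let $\eta_s$ be the sum of all monomials of degree $s$ in the $\psi_{\bullet,i}$. With the usual sign rule for odd classes, the integral over $A^\bmu_{k,d}$ is
\begin{multline*}
\frac{(-1)^h}{|\Aut(\mu)|}\Big(\int_{G_\mu}\wtil\psi^{\,h}\prod_{j\in K_0}\psi_j^{n_j}\Big)\\
\times\sum_{s=0}^{r-\ell-h}\int_{[\ov M_{0,\mu}(Q,d)]\virt}\eta_s\;ev_\bullet^*\Big(c_{r-\ell-h-s}(T_Q)\prod_{j\in K_0}\sigma_j\Big)\prod_{j\notin K_0}\psi_j^{n_j}ev_j^*\sigma_j ,
\end{multline*}
read as zero if $h<0$. By Lemma \ref{theta}(1), the integral over $G_\mu$ is Zinger's coefficient. For fixed $\ell$ and $K_0$, summing over $\bmu$ with weight $1/|\Aut(\mu)|$ is the same as summing over $\mu$ with weight $1/\ell!$. The result is the summand of \cite[Theorem 1A]{Z1} indexed by $(\ell,K_0)$. This proves condition (2).

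For example, let $Q$ be a Calabi--Yau threefold and $k=0$. Only $\ell=h=1$ contributes. We get $-\frac1{24}\int\psi_{\bullet,1}$, which by the dilaton equation is $\frac1{12}$ of the genus zero invariant.

\begin{rema}\label{other}
Proposition \ref{total} also splits without telescoping, into $A^{red}_{k,d}$ and the classes $b_*(c_{r-1}(V-\cO(\Delta))\cap z_\bmu)$. By Proposition \ref{boundary}, the integrand on $M_{\Delta_\mu}$ is then
\[
\left(\frac{c(\EE\dual\otimes ev_\bullet^*T_Q)}{c\big(\EE\dual\otimes\gamma(\Delta_{>\bmu})\big)}\right)_{r-1}.
\]
This is the form \cite[(3-29)]{Z1} in which the boundary terms are obtained in \cite[Section 4.2]{LO2}. The two splittings have the same sum, although their individual terms need not agree.
\end{rema}

\subsection{Condition (1): the reduced term}

We use the following part of \cite[Theorems 1.1 and 1.2]{VZ}. The Vakil--Zinger desingularization is proper over $\ov M^{red}_{1,k}(\PP^n,d)$ and contains the locus of smooth curves as a dense open substack. On it $W'=\pi_*N$ is a vector bundle of rank $d\sum a_i$, and the fibers of $W'$ inject into the spaces $H^0(C,N)$.

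Let $R'$ be the part of the desingularization lying over $P$. It is a neighborhood of the zero locus of $f(u)$, so the refined Euler class in condition (1) is $\eu(W',f)\cap[R']$.

Let $R''$ be the closure of the locus of smooth curves in $R\times_PR'$. It is reduced, and it is proper and birational over both $R$ and $R'$. Locally on $R''$, represent $R\pi_*N$ by a complex of vector bundles $[E^0\to E^1]$. The pull-backs of $W$ and $W'$ are subbundles of $E^0$ which agree over smooth curves. Hence they are equal, and so are their sections $f(u)$. By the projection formula, $\eu(W,f)\cap[R]$ and $\eu(W',f)\cap[R']$ have the same push-forward to $\ov M^{red}_{1,k}(Q,d)$. In view of \eqref{defs}, this is condition (1). The proof of Theorem \ref{main} is complete. \qed

\section*{Notations}

\begin{center}\small
\begin{tabular}{l|l}
\hline
$M\subset P$ & genus one stable maps to $Q$ and to its neighborhood $U$\\
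$\fM$, $\wtil\fM$ & weighted curves and their blow-up\\
$\Delta=\sum\Delta_\bmu$ & the exceptional divisor of $\wtil\fM\to\fM$\\
$\Delta_\mu$ & the cover of $\Delta_\bmu$ which numbers the $\ell$ nodes\\
$\fB$, $\wtil\fB$ & the Picard stacks over $\fM$ and $\wtil\fM$\\
$\fZ$ & the support of $R^1\pi_*\cL$ in $\wtil\fB$\\
$\what\fB$, $\cE$ & the blow-up along $\fZ$ and its exceptional divisor\\
$W$, $F$ & the bundle $\pi_*N$, formed over $\what\fB$ and over $\fZ$\\
$X$, $R$ & the perturbed moduli space and its main component\\
$\what V$, $V$ & bundles restricting to $\EE\dual\otimes ev_\bullet^*\what T$ and $\EE\dual\otimes ev_\bullet^*T_Q$\\
$\eu(E,\sigma)$ & the refined Euler class\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{CMMP}

\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem[CL1]{CL1} H.-L. Chang and J. Li, \emph{Gromov--Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012).

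\bibitem[CL2]{CL2} H.-L. Chang and J. Li, \emph{An algebraic proof of the hyperplane property of the genus one GW-invariants of quintics}, J. Differential Geom. 100 (2015); arXiv:1206.5390.

\bibitem[CM]{CM} T. Coates and C. Manolache, \emph{A splitting of the virtual class for genus one stable maps}, arXiv:1809.04162.

\bibitem[CMMP]{CMMP} A. Cobos Rabano, E. Mann, C. Manolache and R. Picciotto, \emph{Higher genus reduced Gromov--Witten invariants via desingularizations of sheaves}, arXiv:2310.06727.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HW]{HW} L. Herr and J. Wise, \emph{Costello's pushforward formula: errata and generalization}, arXiv:2103.10348.

\bibitem[HL]{HL} Y. Hu and J. Li, \emph{Genus-one stable maps, local equations, and Vakil--Zinger's desingularization}, Math. Ann. 348 (2010); arXiv:0812.4286.

\bibitem[KKP]{KKP} B. Kim, A. Kresch and T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

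\bibitem[LO1]{LO1} S. Lee and J. Oh, \emph{Algebraic reduced genus one Gromov--Witten invariants for complete intersections in projective spaces}, arXiv:1809.10995.

\bibitem[LO2]{LO2} S. Lee and J. Oh, \emph{Algebraic reduced genus one Gromov--Witten invariants for complete intersections in projective spaces, Part 2}, arXiv:2004.07436.

\bibitem[LZ]{LZ} J. Li and A. Zinger, \emph{On the genus-one Gromov--Witten invariants of complete intersections}, J. Differential Geom. 82 (2009); arXiv:math/0507104.

\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012); arXiv:0805.2065.

\bibitem[RSW]{RSW} D. Ranganathan, K. Santos-Parker and J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, I}, Geom. Topol. 23 (2019).

\bibitem[Sie]{Sie} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

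\bibitem[VZ]{VZ} R. Vakil and A. Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\PP^n$}, Geom. Topol. 12 (2008); arXiv:math/0603353.

\bibitem[Z1]{Z1} A. Zinger, \emph{Standard versus reduced genus-one Gromov--Witten invariants}, Geom. Topol. 12 (2008), 1203--1241; arXiv:0706.0715.

\bibitem[Z2]{Z2} A. Zinger, \emph{Intersections of tautological classes on blowups of moduli spaces of genus-one curves}, arXiv:math/0603357.

\end{thebibliography}

\end{document}
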